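# Collaborative Mean Estimation Among Competitors: Sabotage-Proofness, Truthfulness, and Optimal Efficiency Without Money

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $m$ competing agents who hold samples from a normal distribution with unknown mean $\mu\in\mathbb R^d$. Pooling the samples divides every agent's error by $m$. However, an agent who gains from her rivals' errors can poison the pool and fall back on her own data. Known remedies either use payments or forbid this fallback.

We design a mechanism without payments in which no single agent, whatever she reports, can change the mean squared error of any other agent, while misreporting raises her own. Truthful reporting is therefore an exact Nash equilibrium for *all* preferences over rivals' errors, against arbitrary reporting and estimation strategies. The error is within a factor $1+O\big(1/m+1/\sqrt{dm\ln m}\big)$ of full cooperation.

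We also prove that (i) this rate is optimal for sabotage-proof mechanisms, (ii) under strong competition and in fixed dimension, no equilibrium of any mechanism improves on it, and (iii) protection against two colluding agents forces error $\Omega\big(\sqrt{d/\ln(2d)}\big)$, however large $m$ is. Finally, the mechanism also deters free-riding when data is costly.

## 1 Introduction

The organizations that would gain most from each other's data are often rivals. Two banks that serve the same market face the same fraud, and two manufacturers of similar products see the same failures. Each would learn more from pooled data, and each would prefer that the other did not.

**Incentive-related challenges.** Competition creates two difficulties. *(i) Punishment is limited.* Without money, a mechanism can only degrade what it returns to an agent, and she can always ignore it and use her own data. The damage that a false report does to an average, in contrast, is unbounded. *(ii) Preferences are unknown.* A designer rarely knows how much a firm values a rival's failure. A robust estimator makes the damage small, but any positive damage tempts a sufficiently competitive agent.

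Dorner et al. (2023) posed this problem for mean estimation. Their mechanism without payments requires that agents be unable to disregard its output. We remove this requirement for normal data and determine the statistical price of doing so.

### 1.1 Summary of Contributions

**Model.** Each of $m$ agents holds a sample from the same normal distribution. She sends the mechanism an arbitrary report and processes its reply in an arbitrary way. Her penalty increases with her own estimation error and may depend on the errors of the others in any manner.

**1. Problem formalism.** In §3, we call a mechanism *sabotage-proof* if no unilateral deviation raises another agent's error. This property lets the designer dispense with any knowledge of competitive preferences.

**2. Mechanism.** In §4, we start from the idea behind the mechanisms of Chen et al. (2023) and Clinton et al. (2025a): cross-check reports against each other, and let the discrepancies govern the quality of the information returned. We use it both to penalize a liar and to *compensate her victims*. Each agent is denied the pooled data with a small probability, and a harmful report lowers this probability by exactly enough to cancel the harm. The relative loss in accuracy is $O(\varepsilon_{m,d})$, where
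$$\varepsilon_{m,d}:=\frac1m+\frac1{\sqrt{dm\ln m}}.$$

**3. Hardness results.** In §5, we prove a matching $\Omega(\varepsilon_{m,d})$ bound. Its main ingredient is a bound for every equilibrium of every mechanism at a known strength of competition. We also show that the guarantee cannot be extended to pairs of saboteurs.

**4. Extensions.** In §6, we allow costly data collection. We also determine, in fixed dimension and up to logarithmic factors, the optimal loss when the strength of competition is known.

### 1.2 Related Work

**Collaborative learning and truthful reporting.** Comparing an agent's report with those of her peers goes back to peer prediction (Miller et al., 2005; Cai et al., 2015). Chen et al. (2023) replaced payments with corruption of the shared data and obtained an exact equilibrium against arbitrary strategies. Clinton et al. (2025a) extended this to heterogeneous costs, and Clinton et al. (2025b) developed tests for non-normal data. Agents in these papers are indifferent to the errors of others. In the first two, an extreme submission can make those errors arbitrarily large. Our audit step, and its analysis through increasingly flat normal priors, are adapted from these two papers.

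The closest work is that of Dorner et al. (2023). They show that plain averaging has no useful equilibrium among competitors, and they restore honesty with either side payments or noise. Their attacks satisfy an orthogonality condition, their estimators are fixed weighted averages, and their noise is tuned to the strength of competition. The revised version of their paper (Theorem 5.2 and the remark after it) explains that the noise mechanism also needs a cap on the weight an agent puts on her own data. Without the cap, she can drive all other errors to infinity. We need none of these restrictions. On the other hand, they allow any distribution with finite variance, whereas we assume normal data with known variance, as Clinton et al. (2025a) do.

**Data sharing among competitors.** Gradwohl and Tennenholtz (2022) and Tsoy and Konstantinov (2023) study when rivals benefit from sharing. Colin-Mourre et al. (2026) design contracts that deter under-declaring the size of a dataset, but do not consider falsified data. Agents who value exclusive knowledge are studied by Shoham and Tennenholtz (2005), Brânzei et al. (2018), and Gafni and Tennenholtz (2022).

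**Protection from the deviations of others.** Sabotage-proofness is the 1-immunity of Abraham et al. (2006), required at every $\mu$. Its exact form is the *insurance property* of Bierbrauer and Netzer (2016), who observed that it makes social preferences irrelevant and achieved it with monetary transfers. We achieve it with information alone. Our construction also draws on unbiased risk estimation (Stein, 1981) and on the theory of influence in voting rules (Ben-Or and Linial, 1985). Our lower bound is related to the level-1 inequality (O'Donnell, 2014) and to bounds on pivotal players (Al-Najjar and Smorodinsky, 2000).

## 2 Description of the Environment

We write $|\cdot|$ for the Euclidean norm and $\|V\|_4=(\mathbb E|V|^4)^{1/4}$. The letters $C,c$ denote positive absolute constants that may change from line to line.

**Preliminaries.** Each agent $i\in[m]$ has $n$ independent samples from $\mathcal N(\mu,\sigma^2I_d)$, with $\sigma$ known. We choose units so that $\sigma^2/n=1$. Her sample mean is then $X_i\sim\mathcal N(\mu,I_d)$. Her residuals are independent of $X_i$ and their law does not depend on $\mu$, so we treat them as private randomness.

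**Mechanism.** A mechanism $M$ specifies a message space, an information space, and a randomized map from simultaneous messages $(Y_1,\dots,Y_m)$ to private replies $(A_1,\dots,A_m)$. There are no payments.

**Agent's strategy space.** A strategy $s_i$ consists of a private random seed and two measurable functions. The first computes $Y_i$ from $X_i$ and the seed. The second computes an estimate $\theta_i\in\mathbb R^d$ from $X_i$, the seed, and $A_i$.

**Agent's penalty.** Under a profile $s$, the risk and maximum risk of agent $i$ are
$$r_i(\mu;s)=\mathbb E_\mu|\theta_i-\mu|^2,\qquad \bar r_i(s)=\sup_\mu r_i(\mu;s).$$
Her penalty is $\Phi_i(\bar r_1,\dots,\bar r_m)$, where $\Phi_i$ is any function that is nondecreasing in its $i$th argument. The designer does not know $\Phi_i$.

**Competition of known strength.** We also consider the linear penalty of Dorner et al. (2023),
$$p_i^\kappa(\mu;s)=r_i(\mu;s)-\frac{\kappa}{m-1}\sum_{j\ne i}r_j(\mu;s),\qquad\kappa\ge0 .$$
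Optimality cannot be demanded at each $\mu$ separately, since an agent could then simply guess $\mu$. We therefore average over diffuse priors. Let $\mathbb E_\ell$ denote expectation when $\mu\sim\mathcal N(0,\ell^2I_d)$. A profile $s$ with finite maximum risks is a *$\kappa$-equilibrium* if
$$\liminf_{\ell\to\infty}\ \mathbb E_\ell\big[p_i^\kappa(\mu;s_i',s_{-i})-p_i^\kappa(\mu;s)\big]\ge0\tag{1}$$
for every $i$ and every deviation $s_i'$ that keeps her own maximum risk finite.

## 3 Problem Definition

### 3.1 Baselines for Individual Rationality and Efficiency

An agent working alone has minimax risk $d$. With all the data, the minimax risk is $d/m$. We measure inefficiency by the *excess*
$$\operatorname{ex}(M,s)=\frac{\frac1m\sum_i\bar r_i(s)}{d/m}-1 .$$

Returning the average of the reports has zero excess when agents comply. However, agent $i$ can report $X_i+\delta$ and subtract $\delta/m$ from the reply. Her own risk is unchanged, and every other risk grows by $|\delta|^2/m^2$.

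### 3.2 Desiderata for Mechanism Design

We seek a mechanism $M$ and a profile $s^\star$ with finite maximum risks that satisfy the following.

1. *Nash incentive-compatibility for selfish agents (NIC):* for all $i$ and $s_i$, $\liminf_\ell\mathbb E_\ell[r_i(\mu;s_i,s^\star_{-i})-r_i(\mu;s^\star)]\ge0$.
2. *Sabotage-proofness (SP):* for all $i\ne j$, $s_i$ and $\mu$, $r_j(\mu;s_i,s^\star_{-i})\le r_j(\mu;s^\star)$. The pair is *exactly SP* if equality always holds.
3. *Individual rationality (IR):* $\bar r_i(s^\star)\le d$ for all $i$.
4. *Efficiency:* $\operatorname{ex}(M,s^\star)$ is small.

The first two requirements handle all competitive preferences at once. The proof of the following fact is in §A.

**Fact 1.** *If $(M,s^\star)$ is NIC and SP, then $s^\star$ is a $\kappa$-equilibrium for every $\kappa\ge0$. If it is NIC and exactly SP, and the risks $r_i(\mu;s^\star)$ do not depend on $\mu$, then $s^\star$ is a Nash equilibrium for every choice of $\Phi_1,\dots,\Phi_m$.*

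## 4 Mechanism and Theoretical Results

Our mechanism, $M_{\rm CCI}$ (Cross-Check and Insure), is given in Algorithm 1. Messages and replies lie in $\mathbb R^d$, and a missing message is read as $0$. Put
$$K=\lfloor (m-1)/4\rfloor,\qquad L=\lceil\log_2m\rceil,\qquad T=\sqrt d+2\sqrt{\ln m}.$$
Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $q(z)=\zeta(|z|-T)$.

---

**Algorithm 1: $M_{\rm CCI}$, with parameters $\alpha,\beta\ge0$ and $\alpha+\beta\le1$.** For each recipient $j$:

1. Arrange $4K$ of the other agents into $2K$ fixed pairs. Split the pairs into two halves of size $K$, and each half into $L$ blocks of nearly equal size.
2. For a pair $k$ with members $i,i'$, set $P_k=(Y_i+Y_{i'})/2$ and $D_k=(Y_i-Y_{i'})/\sqrt2$. *Admit* the pair with probability $q(D_k)$.
3. Choose a half $H$ uniformly at random, and call the other half $H'$.
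4. Choose a set $S$ of pairs by one of three rules.
   - **Share** (probability $1-\alpha-\beta$). Let $S$ be the set of all admitted pairs.
   - **Insure** (probability $\beta$). Each block of $H$ flips a coin whose bias depends on its differences $D_k$, as defined in §B. If all $L$ coins show heads, there is a *blackout* and $S=\varnothing$. Otherwise $S$ is the set of admitted pairs of $H'$.
   - **Audit** (probability $\alpha$). Choose a *reference pair* $k\in H$ uniformly. With probability $1-e^{-|D_k|^2/(4d)}$, set $S=\varnothing$. Otherwise set $S=\{k\}$ and test agent $j$. She passes with probability $e^{-|Y_j-P_k|^2/(6d)}$, in which case the admitted pairs of $H'$ are added to $S$.
5. Return $A_j=\big(Y_j+2\sum_{k\in S}P_k\big)\big/(1+2|S|)$.

---

**Algorithm 1 walk through.** Step 2 bounds the influence of any one report. A truthful pair's difference is independent of its average, so screening on differences leaves the error exactly normal given $S$. This is why post-processing does not help the recipient.

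A saboteur can still do some damage after screening. However, her pair's difference yields an unbiased estimate of that damage, whichever member lied and whatever she reported. The insurance rule makes a blackout less likely when this estimate is large, and the two effects cancel in expectation. Finally, the audit makes the recipient's own misreports costly to her.

**Recommended strategies.** In $s^\star$, each agent reports $Y_i=X_i$ and accepts the estimate $\theta_i=A_i$.

**Theorem 1.** *There are absolute constants $m_0,C_0,C,c>0$ such that the following holds for all $m\ge m_0$ and $d\ge1$. Run Algorithm 1 with $\alpha=m^{-2}$ and $\beta=2C_0\varepsilon_{m,d}$. Then $(M_{\rm CCI},s^\star)$ is NIC, exactly SP, and IR. At every $\mu$, every agent has the same risk*
$$R\le(1+C\varepsilon_{m,d})\,\frac dm .$$
*Moreover, every strategy $s_j$ satisfies, as $\ell\to\infty$,*
$$\mathbb E_\ell\, r_j(\mu;s_j,s^\star_{-j})\ge R+\frac c{m^2}\,\mathbb E_\ell\min\{|Y_j-X_j|^2,d\}-o(1).\tag{2}$$

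By Fact 1, truthful reporting is an exact Nash equilibrium for all penalties $\Phi_i$. Staying out and working alone is one of the deviations covered.

**Proof challenges.** The compensation must be exact for every report, although the mechanism does not know $\mu$. It must also be cheap. A separate lottery for each pair would cost a constant factor in low dimension, so all pairs in a half steer one shared lottery. Finally, the lottery must not reveal anything that the recipient could use to improve her estimate.

## 5 Hardness Results

The term $1/\sqrt{dm\ln m}$ might appear to be an artifact of the block structure, or of not knowing the preferences. The next theorem shows that it is neither.

**Theorem 2.** *Let $m\ge8$, $d\ge1$ and $\Lambda=\ln(md)$.*

*(a) For every $\kappa\ge3$, every mechanism $M$, and every $\kappa$-equilibrium $s$ of $M$,*
$$\operatorname{ex}(M,s)\ge c\,\min\left\{\frac{\kappa}{m(\sqrt{d\Lambda}+\Lambda)},\ \frac1{\sqrt{dm\Lambda}}\right\}.$$

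*(b) If $(M,s)$ is NIC and SP, then $\operatorname{ex}(M,s)\ge c\,\varepsilon_{m,d}$.*

Thus the optimal excess of an NIC and SP pair is $\Theta(\varepsilon_{m,d})$, uniformly in $d$. When $d\le m/\ln m$ and $\kappa\ge\sqrt{m\ln m}$, part (a) shows that even a designer who knows $\kappa$ and accepts untruthful equilibria cannot improve the order. This range includes $\kappa=m-1$, where an agent subtracts the sum of her rivals' risks from her own.

One may also ask for protection against coalitions. This fails already for two agents.

**Theorem 3.** *Let $m\ge3$, and let $(M,s)$ be NIC and SP. Suppose that no two agents other than $j$ can raise $r_j(\mu;\cdot)$ at any $\mu$ by pooling their data and deviating jointly. Then $\bar r_j(s)\ge c\sqrt{d/\ln(2d)}$.*

In fixed dimension, such a mechanism improves on working alone by at most a constant factor.

## 6 Extensions

**Costly data collection.** Suppose that each agent privately chooses her sample size, possibly at random, and pays $\gamma$ per sample. The socially optimal size is $n^\star=\sigma\sqrt{d/(\gamma m)}$, which we take to be an integer, following Chen et al. (2023). In units where $\sigma^2/n^\star=1$, collecting $\tau n^\star$ samples costs $\tau d/m$ and yields $X_i\sim\mathcal N(\mu,I_d/\tau)$.

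An agent's *private penalty* is her maximum risk plus her expected cost. The smallest possible average private penalty is $2d/m$. We now let $\Phi_i$ act on the vector of private penalties.

**Theorem 4.** *For $m\ge m_0$, there are $\alpha,\beta$ for which collecting $n^\star$ samples and following $s^\star$ in $M_{\rm CCI}$ is exactly SP and is a Nash equilibrium for every $\Phi_1,\dots,\Phi_m$. Each private penalty is at most $(8/5+C/\sqrt m)\cdot 2d/m$.*

Thus a single mechanism deters under-collection, fabrication, and sabotage.

**Mild competition.** If $\kappa$ is known and small, audits suffice without insurance.

**Theorem 5.** *For $m\ge m_0$ and $\kappa\ge1$, there are $\alpha,\beta$ for which $s^\star$ is a $\kappa$-equilibrium of $M_{\rm CCI}$ with excess at most $C\kappa(d+\ln m)/m$.*

For fixed $d$ and all $\kappa\ge3$, Theorems 1, 2 and 5 show that the optimal excess is $\min\{\kappa/m,1/\sqrt m\}$ up to logarithmic factors.

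## 7 Conclusion

Competitors can estimate a normal mean together, truthfully and without money, at a vanishing relative loss in accuracy. We have determined the order of this loss for sabotage-proof mechanisms. The results concern one round of communication, equal sample sizes, and a known variance. They establish that a good equilibrium exists, but not that it is unique. We have not optimized the constants, including $m_0$.

## A Proof of Fact 1

Under SP, a deviation changes $p_i^\kappa$ by at least as much as it changes $r_i$. Hence NIC implies (1).

For the second claim, a supremum dominates every average. Since $r_i(\mu;s^\star)$ is constant, NIC gives $\bar r_i(s_i,s^\star_{-i})\ge\bar r_i(s^\star)$. Exact SP leaves the other arguments of $\Phi_i$ unchanged. ∎

## B Definition of the Insurance Coins

The standard results (K1)–(K5) used below are stated in §G. In §B, §C, §E and §F we assume $m\ge m_0$, with $m_0$ sufficiently large.

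Let $G,Z,Z'$ be independent $\mathcal N(0,I_d)$ vectors, and put $D_x=(x-Z)/\sqrt2$. If one member of a pair reports $\mu+x$ and the other reports $\mu+Z$, their difference is $\pm D_x$. The sign is irrelevant, because we only apply radial functions to it.

Let $p=\mathbb Eq(G)$. By (K3), $p\ge\mathbb P(|G|\le T)\ge1-m^{-2}$. Let $N\sim\mathrm{Bin}(K,p)$ and $N_2\sim\mathrm{Bin}(2K,p)$. The next three lemmas are proved in §F.

**Lemma 1.** *Let $\psi(z)=\frac12|z|^2q(z)-z\cdot\nabla q(z)+\frac12\Delta q(z)$. Then $\psi$ is continuous and radial, $\psi(z)=|z|^2/2$ for $|z|\le T$, and $|\psi|\le CT^2$. For every $x$,*
$$\mathbb E\big[q(D_x)\,|(x+Z)/2|^2\big]=\mathbb E\,\psi(D_x).$$

**Lemma 2.** *Condition on an audit with reference pair $k$. Let $\rho(x)$ be the recipient's risk when one member of $k$ reports $\mu+x$ and everyone else follows $s^\star$. There is a continuous radial function $\omega$ with $|\omega|\le Cd$ and $\rho(x)=\mathbb E\,\omega(D_x)$ for all $x$.*

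**Lemma 3.** *Let $u:\mathbb R^d\to\mathbb R$ be bounded and continuous, let $u_0\in\mathbb R$, and let $B\ge1$ be an integer. Suppose that $W>0$ satisfies*
$$W\ge8\|u\|_\infty+28\sqrt B\,\|u(G)-u_0\|_4 .\tag{3}$$
*Then there is $\varphi:(\mathbb R^d)^B\to[0,1]$ with the following property. If any one argument is fixed at $z$ and the others are independent copies of $G$, then*
$$\mathbb E\varphi=\frac12-\frac{u(z)-\mathbb Eu(G)}W .\tag{4}$$

Fix a recipient and a pair $k$, and let $H_0$ be the half that contains $k$. Let $\mathcal E$ be the event that the admitted pairs of $H_0$ are released. This happens in three cases: the rule is Share; the rule is Insure with $H'=H_0$ and no blackout; or the rule is Audit with $H'=H_0$ and a passed test. Put $\nu=1+2|S\setminus\{k\}|$ and
$$a_1=\mathbb E\Big[\mathbf 1_{\mathcal E}\frac4{(\nu+2)^2}\Big],\qquad a_2=d\,\mathbb E\Big[\mathbf 1_{\mathcal E}\Big(\frac1\nu-\frac\nu{(\nu+2)^2}\Big)\Big].$$
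These expectations are computed under $s^\star$ *with independent fair coins in the insurance rule*. They therefore depend only on $m,d,\alpha,\beta$. Define
$$u=a_1\psi-a_2q+\frac\alpha{2K}\,\omega,\qquad R'=\mathbb E\frac d{1+2N},\qquad W=\beta\,2^{-L}(d-R').\tag{5}$$

A block of $B$ pairs shows heads with probability $\varphi\big((D_k)_{k\in\text{block}}\big)$, where $\varphi$ is given by Lemma 3 for this $u$, $W$ and $B$. Averaging (4) over $z\sim\mathcal N(0,I_d)$ shows that the coin of a truthful block is indeed fair.

## C Proof of Theorem 1

We treat general $\alpha,\beta$, since §E needs other values of these parameters.

### C.1 The coins are well defined

We show that (3) holds whenever
$$\beta\ge C_0\big(\varepsilon_{m,d}+\alpha\sqrt m\big).\tag{6}$$
The parameters of Theorem 1 satisfy (6), and they satisfy $\alpha+\beta\le1$ for $m\ge m_0$.

On $\mathcal E$ we have $\nu\ge1+2N'$, where $N'\sim\mathrm{Bin}(K-1,p)$ counts the admitted pairs of $H_0\setminus\{k\}$. By (K4),
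$$0\le a_1\le\mathbb E\frac1{(N'+1)(N'+2)}\le \frac C{m^2}.$$
Since $0\le\frac1\nu-\frac\nu{(\nu+2)^2}\le\frac8{(\nu+2)^2}$, we also have $0\le a_2\le2da_1$. Lemmas 1 and 2 give
$$\|u\|_\infty\le C\Big(\frac{T^2}{m^2}+\frac{\alpha d}m\Big).\tag{7}$$

Take $u_0=a_1d/2-a_2$. For $|z|\le T$, we have $a_1\psi(z)-a_2q(z)-u_0=a_1(|z|^2-d)/2$. The complementary event has probability at most $m^{-2}$. Hence, by (K3),
$$\|u(G)-u_0\|_4\le C\Big(\frac{\sqrt d}{m^2}+\frac{T^2}{m^{5/2}}+\frac{\alpha d}m\Big).$$

Each block has $B\le Cm/\ln m$ pairs, and $T^2\le2d+8\ln m\le C\big(d+\sqrt{dm/\ln m}\big)$. The right side of (3) is therefore at most
$$C\Big(\frac{d+\sqrt{dm/\ln m}}{m^2}+\frac{\alpha d}{\sqrt m}\Big)=C\,\frac dm\big(\varepsilon_{m,d}+\alpha\sqrt m\big).$$
On the other hand, $2^{-L}\ge1/(2m)$ and $R'\le Cd/m\le d/2$, so $W\ge\beta d/(4m)$. Thus (6) implies (3) for a large enough $C_0$.

### C.2 The mechanism is exactly sabotage-proof

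Realize all random choices of the mechanism by independent uniform random numbers. The set $S$ is a function of these numbers, of the differences $D_k$, and, if a test takes place, of $Y_j-P_k$ for the reference pair $k\in S$.

For truthful agents, $P_k$ is independent of $D_k$, and $Y_j+2P_k$ is independent of $(D_k,Y_j-P_k)$. Hence under $s^\star$, given the variables that determine $S$,
$$(Y_j-\mu)+2\sum_{k\in S}(P_k-\mu)\sim\mathcal N\big(0,(1+2|S|)I_d\big).\tag{8}$$

Now fix $\mu$, a recipient $j$, and a deviator $i\ne j$. If $i$ belongs to none of $j$'s pairs, she has no effect on $j$. Otherwise, let her pair be $k\in H_0$. Her report is independent of the other agents' data, so we may condition on $Y_i=\mu+x$. It suffices to show that the resulting risk $r(x)$ of agent $j$ is constant in $x$. Below, "const" denotes quantities that do not depend on $x$.

Pair $k$ matters only on three disjoint events, whose occurrence does not depend on its reports.

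**Case 1: the event $\mathcal E$.** Let $V$ be the left side of (8) with pair $k$ omitted. On $\mathcal E$, the variables $\nu$ and $V$ are independent of pair $k$ and of its admission. The argument for (8) gives $V\sim\mathcal N(0,\nu I_d)$ given $\mathcal E$ and $\nu$. Any insurance coins involved belong to truthful blocks, so they are fair.

The error is $V/\nu$ if $k$ is not admitted, and $(V+2(P_k-\mu))/(\nu+2)$ if it is. By Lemma 1, this case contributes
$$\mathbb E[\mathbf 1_{\mathcal E}\,d/\nu]-a_2\,\mathbb Eq(D_x)+a_1\,\mathbb E\psi(D_x).$$

**Case 2: an audit with reference pair $k$.** This event has probability $\alpha/(2K)$. By Lemma 2, it contributes $\frac\alpha{2K}\mathbb E\omega(D_x)$.

By (5), Cases 1 and 2 together contribute
$$\text{const}+\mathbb E\,u(D_x).\tag{9}$$

**Case 3: insurance with $H=H_0$.** This event has probability $\beta/2$. The coins are independent of $X_j$ and of the pairs in $H'$. Hence the risk is $d$ given a blackout and $R'$ otherwise. The $L-1$ blocks that do not contain $k$ have independent fair coins. By (4) and (5), this case contributes
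$$\frac\beta2\Big[R'+(d-R')\,2^{-(L-1)}\Big(\frac12-\frac{\mathbb Eu(D_x)-\mathbb Eu(G)}W\Big)\Big]=\text{const}-\mathbb E\,u(D_x).$$

Adding this to (9) shows that $r(x)$ is constant. The argument applies even if the deviator knows $\mu$.

### C.3 The mechanism is Nash incentive-compatible

We adapt the flat-prior argument of Chen et al. (2023) and Clinton et al. (2025a). For $\tau>0$, define
$$\pi(\tau)=\Big(1+\frac{1/\tau+1/2}{3d}\Big)^{-d/2},\qquad \Gamma(\tau)=\frac1{\tau+2}-\mathbb E\frac1{\tau+2+2N}.$$
Let $w=1-\pi(1)=1-(1+\frac1{2d})^{-d/2}$, which lies in $[\frac16,\frac14]$. By (K2), $w$ is the probability that an audit with a truthful reference pair ends with $S=\varnothing$. Let $F=(1-\alpha-\beta)F_{\rm sh}+\beta F_{\rm in}+\alpha F_{\rm au}$, where
$$F_{\rm sh}(\tau)=\mathbb E\frac d{\tau+2N_2},\qquad F_{\rm in}(\tau)=2^{-L}\frac d\tau+(1-2^{-L})\,\mathbb E\frac d{\tau+2N},$$
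$$F_{\rm au}(\tau)=w\frac d\tau+(1-w)\,d\Big(\mathbb E\frac1{\tau+2+2N}+(1-\pi(\tau))\Gamma(\tau)\Big).$$
By (8) and (K2), the risk under $s^\star$ is $R=\mathbb E[d/(1+2|S|)]=F(1)$ at every $\mu$.

**Lemma 4.** *Suppose that agent $j$ observes $X_j\sim\mathcal N(\mu,I_d/\tau)$, where $\tau=0$ means no data, and that the others follow $s^\star$. Let $\hat\mu$ be her posterior mean given $X_j$, and let $\tau_\ell=\tau+\ell^{-2}$. Every strategy satisfies*
$$\mathbb E_\ell|\theta_j-\mu|^2\ge F(\tau_\ell)+\alpha d(1-w)\Gamma(\tau_\ell)\pi(\tau_\ell)\,\mathbb E_\ell\Big[1-\exp\Big(-\frac{|Y_j-\hat\mu|^2}{6d+1+2/\tau_\ell}\Big)\Big].$$

*Proof.* We give the agent extra information in three stages. First, reveal the mechanism's random numbers and all differences $D_k$. These are independent of $\mu$, her data, and the averages $P_k$. Second, if a test takes place, reveal the reference average. The set $S$ is now determined by what she knows. Third, reveal the remaining $P_k$ with $k\in S$.

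She can compute $A_j$ from this information. Each revealed average is a fresh $\mathcal N(\mu,I_d/2)$ observation, selected using only earlier observations. Her posterior is therefore normal with covariance $I_d/(\tau_\ell+2|S|)$, and
$$\mathbb E_\ell|\theta_j-\mu|^2\ge\mathbb E_\ell\frac d{\tau_\ell+2|S|}.$$

Her report affects the law of $S$ only through the test. Given her data and seed, the reference average has law $\mathcal N(\hat\mu,(1/\tau_\ell+1/2)I_d)$. By (K2), she passes with probability
$$\pi(\tau_\ell)\exp\Big(-\frac{|Y_j-\hat\mu|^2}{6d+1+2/\tau_\ell}\Big).$$
The outcome is independent of the number of admitted pairs in $H'$. Failing therefore raises the conditional expectation of $d/(\tau_\ell+2|S|)$ by $d\,\Gamma(\tau_\ell)$. Summing over the three rules proves the claim. ∎

Take $\tau=1$ and $\ell\ge1$. Then $(1-w)\Gamma(\tau_\ell)\pi(\tau_\ell)\ge c$ and $6d+1+2/\tau_\ell\le9d$. Since $d(1-e^{-y/(9d)})\ge c\min\{y,d\}$ for $y\ge0$,
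$$\mathbb E_\ell|\theta_j-\mu|^2\ge F(\tau_\ell)+c\alpha\,\mathbb E_\ell\min\{|Y_j-\hat\mu|^2,d\}.\tag{10}$$

As $\ell\to\infty$, we have $F(\tau_\ell)\to R$ and $X_j-\hat\mu=X_j/(1+\ell^2)\to0$ in mean square. The function $y\mapsto\min\{|y|^2,d\}$ is Lipschitz. Thus (10) with $\alpha=m^{-2}$ gives (2), and hence NIC.

### C.4 Individual rationality and efficiency

For integers $y\ge0$,
$$\frac1{1+2y}\le\frac1{2(y+1)}+\frac1{(y+1)(y+2)}.$$
Using (K4) and $4K\ge m-4$, we get $F_{\rm sh}(1)\le(1+C/m)\,d/m$ and $F_{\rm in}(1)\le Cd/m$. Also $F_{\rm au}(1)\le d$. Hence
$$R\le\frac dm\Big(1+\frac Cm+C\beta+\alpha m\Big).\tag{11}$$
With the parameters of Theorem 1, this is at most $(1+C\varepsilon_{m,d})\,d/m$, which is less than $d$ for $m\ge m_0$. ∎

## D Hardness Results

### D.1 Passing to a flat prior

Let $s$ be a $\kappa$-equilibrium of some mechanism, for some $\kappa\ge0$. The estimates $\theta=(\theta_j)_j$ are generated from $X=(X_i)_i$ by a Markov kernel that does not depend on $\mu$. Write
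$$Z_i=X_i-\mu,\qquad e_j=\theta_j-\mu,\qquad U=\frac1m\sum_iZ_i,\qquad R_i=Z_i-U,\qquad g_j=e_j-U .$$

The laws of $(Z,e)$ under the priors have bounded second moments. They therefore converge weakly along a sequence $\ell\to\infty$, which we fix. In this appendix, $\mathbb E$ without a subscript refers to the limit law. Under it, the $Z_i$ are independent standard normal vectors. Put $\eta_j=\mathbb E|g_j|^2$.

**Lemma 5.** *The following hold.*

*(i) In the limit, $U\sim\mathcal N(0,I_d/m)$ is independent of $(R_i,g_i)_{i\in[m]}$.*

*(ii) The second moments of $(Z,e)$ converge. In particular, $\bar r_j(s)\ge d/m+\eta_j$.*

*(iii) $\mathbb E[g_j\cdot R_j]=\eta_j$.*

*(iv) If $Q$ is a function of $Z$ with law $\chi^2_h$, and $y\ge1$, then*
$$\mathbb E\big[|g_j|^2\,|Q-h|\big]\le\eta_j\big(2\sqrt{hy}+2y\big)+Cd\sqrt h\,e^{-y/4}.$$

*Proof.* (i) Let $\bar X$ be the average of the $X_i$. Under the $\ell$th prior, $\mathbb E_\ell[\mu\mid X]-\mu$ is independent of $(X,\theta)$. It is thus independent of the family $R_i=X_i-\bar X$, $g_i=\theta_i-\bar X$. It differs from $U$ by $\bar X/(1+m\ell^2)$, which tends to $0$ in probability. Independence is preserved under weak limits.

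(ii) Let $V=\theta_j-X_j=e_j-Z_j$. Agent $j$ can *clip at level $t$*, that is, replace her estimate by $X_j$ when $|V|>t$. This affects nobody else, so (1) gives
$$\limsup_\ell\mathbb E_\ell\big[(|e_j|^2-|Z_j|^2)\mathbf 1\{|V|>t\}\big]\le0 .$$
Since $|V|^2\le2|e_j|^2+2|Z_j|^2$,
$$\limsup_\ell\mathbb E_\ell\big[(|V|^2-4|Z_j|^2)\mathbf 1\{|V|>t\}\big]\le0 .\tag{12}$$
By the Cauchy–Schwarz and Markov inequalities, $\mathbb E_\ell[|Z_j|^2\mathbf 1\{|V|>t\}]\to0$ as $t\to\infty$, uniformly in $\ell$. Thus $|V|^2$ is uniformly integrable along the sequence, and second moments converge. By (i), $\bar r_j(s)\ge\mathbb E|e_j|^2=d/m+\eta_j$.

(iii) Agent $j$ can also use $\theta_j+\lambda V$ for any real $\lambda$. By (1) and (ii), $\mathbb E|e_j+\lambda V|^2\ge\mathbb E|e_j|^2$, so $\mathbb E[e_j\cdot V]=0$. Substitute $e_j=U+g_j$ and $V=g_j-R_j$, and use (i).

(iv) Inequality (12) passes to the limit law whenever $t$ is not an atom of $|V|$. Integrate it against $2t\,dt$ over $[0,b]$, and write $V_b=\min\{|V|,b\}$. This gives
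$$\mathbb EV_b^4\le\mathbb E[|V|^2V_b^2]\le4\,\mathbb E[|Z_j|^2V_b^2]\le4\|Z_j\|_4^2\,\|V_b\|_4^2 .$$
Letting $b\to\infty$ yields $\|V\|_4\le2\|Z_j\|_4$, and so $\|g_j\|_4^2\le Cd$.

Now split the expectation according to whether $|Q-h|\le2\sqrt{hy}+2y$. This event contributes at most the first term of the claimed bound. By Hölder's inequality and (K3), its complement contributes at most $\|g_j\|_4^2\,\|Q-h\|_4\,(2e^{-y})^{1/4}\le Cd\sqrt h\,e^{-y/4}$. ∎

### D.2 Proof of Theorem 2

Define $J_{ij}=\mathbb E[(|Z_i|^2-d)\,|e_j|^2]$. This quantity measures how agent $j$'s risk responds to noise in agent $i$'s data.

**Step 1 (a first-order condition).** The density of $\mathcal N(0,(1+v)I_d)$ relative to $\mathcal N(0,I_d)$ is
$$\mathcal L_v(z)=(1+v)^{-d/2}\exp\Big(\frac{v|z|^2}{2(1+v)}\Big).$$
It is square integrable for $|v|<1$, and $(\mathcal L_v-1)/v\to(|z|^2-d)/2$ in mean square as $v\to0$.

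Fix $v\in(0,1)$ and a level $t$ that is not an atom of $|e_i-Z_i|$. Let agent $i$ add $\mathcal N(0,vI_d)$ noise to $X_i$, follow $s_i$ as if the result were her data, and clip at level $t$ around the noisy data. Before clipping, the joint law of inputs and estimates is the equilibrium law reweighted by $\mathcal L_v(Z_i)$.

Her clipped error $e_i^t$ satisfies $|e_i^t|\le|Z_i|+t$. Hence her maximum risk is finite, and her average risk converges to $\mathbb E[\mathcal L_v(Z_i)|e_i^t|^2]$. For $j\ne i$, weak convergence shows that the limit inferior of the average risk is at least $\mathbb E[\mathcal L_v(Z_i)|e_j|^2]$. By (1) and Lemma 5(ii),
$$\mathbb E\big[\mathcal L_v(Z_i)|e_i^t|^2\big]-\mathbb E|e_i|^2\ge\frac\kappa{m-1}\sum_{j\ne i}\mathbb E\big[(\mathcal L_v(Z_i)-1)|e_j|^2\big].$$

All errors have finite fourth moments, by the proof of Lemma 5(iv). We may therefore let $t\to\infty$, divide by $v$, and let $v\downarrow0$. This gives $J_{ii}\ge\frac\kappa{m-1}\sum_{j\ne i}J_{ij}$. Summing over $i$,
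$$\Big(1+\frac{m-1}\kappa\Big)\sum_jJ_{jj}\ge\sum_j\sum_iJ_{ij}.\tag{13}$$

**Step 2 (computing both sides).** Expand $Z_i=U+R_i$ and $e_j=U+g_j$. By Lemma 5(i) and $\operatorname{Var}|U|^2=2d/m^2$,
$$J_{ij}=\frac{2d}{m^2}+\frac4m\mathbb E[g_j\cdot R_i]+\mathbb E\big[|g_j|^2(|R_i|^2-\mathbb E|R_i|^2)\big].$$
Let $Q=\sum_i|R_i|^2\sim\chi^2_{(m-1)d}$ and $Q_j=\frac m{m-1}|R_j|^2\sim\chi^2_d$. Using $\sum_iR_i=0$ and Lemma 5(iii),
$$\sum_iJ_{ij}=\frac{2d}m+\mathbb E\big[|g_j|^2(Q-\mathbb EQ)\big],\qquad J_{jj}=\frac{2d}{m^2}+\frac{4\eta_j}m+\frac{m-1}m\mathbb E\big[|g_j|^2(Q_j-d)\big].\tag{14}$$

**Step 3 (part (a)).** Apply Lemma 5(iv) with $y$ a large enough absolute multiple of $\Lambda$, so that its last term is at most $d/m^2$ for all $h\le md$. Then
$$\sum_iJ_{ij}\ge\frac{2d}m-\frac d{m^2}-C\eta_j\sqrt{dm\Lambda},\qquad J_{jj}\le\frac{3d}{m^2}+C\eta_j\big(\sqrt{d\Lambda}+\Lambda\big).$$
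Let $\eta$ be the average of the $\eta_j$. Substitute these bounds into (13), and use $\sqrt{d\Lambda}+\Lambda\le2\sqrt{dm\Lambda}$. For $m\ge8$ and $\kappa\ge3$,
$$C\eta\Big(\frac m\kappa\big(\sqrt{d\Lambda}+\Lambda\big)+\sqrt{dm\Lambda}\Big)\ge\frac{2d}m-\frac{4d}{m^2}-\frac{3d}{m\kappa}\ge\frac d{2m}.$$
Part (a) follows, because $\operatorname{ex}(M,s)\ge\eta m/d$ by Lemma 5(ii).

**Step 4 (part (b)).** By Fact 1, part (a) applies for every $\kappa\ge3$. Hence $\operatorname{ex}(M,s)\ge c/\sqrt{dm\Lambda}$.

Next, let an agent $i\ne j$ behave as if $X_i=0$. Then $\theta_j$ is a randomized function of $m-1$ observations, so its maximum risk is at least $d/(m-1)$ by (K5). SP gives $\bar r_j(s)\ge d/(m-1)$ for every $j$, and so $\operatorname{ex}(M,s)\ge1/m$.

If $d\le m$, then $\Lambda\le2\ln m$ and the two bounds prove the claim. If $d>m$, then $\varepsilon_{m,d}\le2/m$ and the second bound suffices. ∎

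### D.3 Proof of Theorem 3

By Fact 1, Lemma 5 and (14) apply. For $i\ne j$, SP and the noise deviation of Step 1 give $\mathbb E[(\mathcal L_v(Z_i)-1)|e_j|^2]\le0$. Hence $J_{ij}\le0$.

Two agents $i,i'\ne j$ can keep the sum of their observations, multiply the difference by $\sqrt{1+v}$, and then follow $s$. They can do so for $v$ of *either sign*. This reweights the law by $\mathcal L_v(D)$, where $D=(Z_i-Z_{i'})/\sqrt2$. As before, $\mathbb E[(\mathcal L_v(D)-1)|e_j|^2]\le0$. Letting $v\to0$ from both sides gives
$$\mathbb E\big[(|D|^2-d)|e_j|^2\big]=0 .$$

The sum of $|D|^2$ over all pairs that exclude $j$ equals $\frac{m-1}2(Q-Q_j)$. This is a function of $(R_i)_i$, so Lemma 5(i) gives
$$\mathbb E\big[|g_j|^2(Q-\mathbb EQ)\big]=\mathbb E\big[|g_j|^2(Q_j-d)\big].$$
Subtracting the two identities in (14), we obtain
$$0\ge m\sum_{i\ne j}J_{ij}=2d\Big(1-\frac1m\Big)-4\eta_j+\mathbb E\big[|g_j|^2(Q_j-d)\big].$$

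Apply Lemma 5(iv) with $y$ a large enough absolute multiple of $\ln(2d)$, so that its last term is at most $d/3$. Since $m\ge3$, we get $d\le C\eta_j\sqrt{d\ln(2d)}$. Finally, $\bar r_j(s)\ge\eta_j$. ∎

## E Proofs of the Extensions

### E.1 Proof of Theorem 4

**Choice of parameters.** Set $\beta=C_0(\varepsilon_{m,d}+6/\sqrt m)$. Then (6) holds for all $\alpha\le6/m$, so the mechanism is well defined and exactly SP.

At $\alpha=0$, (K4) gives $-F'(1)\le Cd/m^2+\beta d/m<d/m$. At $\alpha=6/m$, every term of $F$ is decreasing in $\tau$, so $-F'(1)\ge\alpha wd\ge d/m$. By continuity, we can choose $\alpha\in(0,6/m]$ with $F'(1)=-d/m$.

**Incentive compatibility.** We claim that $F$ lies above its tangent at $1$. All its terms are convex, except possibly the multiple of $(1-\pi)\Gamma$.

The function $y\mapsto\ln\pi(e^y)$ is concave, with slope $b\in(0,1/6]$ at $0$. Hence
$$\pi(\tau)\le\pi(1)\tau^b\le\pi(1)\big(1+b(\tau-1)\big),$$
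so $f=1-\pi$ lies above its tangent at $1$. The same holds for the convex function $\Gamma(\tau)=\mathbb E\int_0^{2N}(\tau+2+y)^{-2}dy$. Both functions are decreasing, so $(f(\tau)-f(1))(\Gamma(\tau)-\Gamma(1))\ge0$. Equivalently,
$$f(\tau)\Gamma(\tau)\ge f(1)\Gamma(\tau)+\Gamma(1)f(\tau)-f(1)\Gamma(1).$$
Since $f(1),\Gamma(1)\ge0$, the right side lies above the tangent of $f\Gamma$ at $1$. This proves the claim.

Now condition on the agent's choice of $\tau$ and apply Lemma 4. Her private penalty is at least
$$\mathbb E\Big[F(\tau+\ell^{-2})+\frac{\tau d}m\Big]\ge F(1)+\frac dm-\frac d{m\ell^2}.$$
As $\ell\to\infty$, the right side tends to her private penalty under the recommended strategy. She cannot change the private penalty of anyone else, so the profile is a Nash equilibrium for every $\Phi_1,\dots,\Phi_m$.

**Efficiency.** We have $\alpha|F_{\rm au}'(1)|\le d/m$, and
$$\frac{F_{\rm au}(1)}d\le w+\frac{w(1-w)}3+\frac Cm,\qquad \frac{|F_{\rm au}'(1)|}d\ge w+\frac{w(1-w)}9-\frac C{m^2}.$$
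Hence $\alpha F_{\rm au}(1)\le(6/5+C/m)\,d/m$. By §C.4, the other two rules contribute at most $(1+C/\sqrt m)\,d/m$. Adding the collection cost $d/m$ proves the bound. ∎

### E.2 Proof of Theorem 5

Let $c_1$ be a small absolute constant, and recall that $d\le T^2\le8(d+\ln m)$. If $\kappa T^2/m>c_1$, the claim follows from Theorem 1 and Fact 1. Otherwise, take $\beta=0$ and $\alpha=C_1\kappa T^2/m^2$ for a large absolute constant $C_1$. No insurance coins are needed, and (7), (9), (10) and (11) remain valid.

Let agent $i$ deviate, and put $\delta=Y_i-\hat\mu$, where $\hat\mu$ is her posterior mean. By (9), the risk of any agent she affects is $\text{const}+\mathbb Eu(D_x)$, with $x=Y_i-\mu$. Given her data and seed, $x\sim\mathcal N(\delta,I_d/\tau_\ell)$. The law of $D_x$ is therefore within $o(1)$ of $\mathcal N(\delta/\sqrt2,I_d)$ in total variation, uniformly in $\delta$. Under $s^\star$, its law is $\mathcal N(0,I_d)$.

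The function $y\mapsto\mathbb Eu(y+G)$ is even and bounded by $\|u\|_\infty$. Its second directional derivatives are bounded by $2\|u\|_\infty$. So the deviation raises any other agent's average risk by at most
$$2\|u\|_\infty\,\mathbb E_\ell\min\{|\delta|^2,1\}+o(1).$$
By (10), it raises her own by at least $c\alpha\,\mathbb E_\ell\min\{|\delta|^2,1\}-o(1)$. By (7),
$$2\kappa\|u\|_\infty\le C\alpha\,(1/C_1+c_1)\le c\alpha$$
for suitable $C_1$ and $c_1$. This proves (1), and (11) bounds the excess. ∎

## F Technical Results

**Proof of Lemma 1.** The derivatives of $q$ vanish unless $T\le|z|\le T+1$, and $q$ vanishes for $|z|\ge T+1$. In this shell, $|z\cdot\nabla q|\le CT$ and $|\Delta q|\le C(1+d/T)\le CT$. This gives the stated properties of $\psi$.

Since $(x+Z)/2=D_x/\sqrt2+Z$,
$$\mathbb E\big[q(D_x)|(x+Z)/2|^2\big]=\mathbb E\Big[q(D_x)\Big(\tfrac12|D_x|^2+\sqrt2\,D_x\cdot Z+|Z|^2\Big)\Big].$$
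By (K1), with $q$ and its derivatives evaluated at $D_x$,
$$\sqrt2\,\mathbb E[q\,D_x\cdot Z]=-\mathbb E[d\,q+D_x\cdot\nabla q],\qquad \mathbb E[q\,|Z|^2]=\mathbb E\big[d\,q+\tfrac12\Delta q\big].$$
Adding the three terms gives $\mathbb E\psi(D_x)$. ∎

**Proof of Lemma 2.** Let $Z$ and $Z'$ be the errors of the deviator's partner and of the recipient, and let $\bar Z=(Z+Z')/2$. Given these, a test takes place with probability $w_1=e^{-|x-Z|^2/(8d)}$. It takes place and is passed with probability
$$w_2=w_1\,e^{-|Z'-(x+Z)/2|^2/(6d)}=e^{-|Z-Z'|^2/(8d)}\,e^{-|x-\bar Z|^2/(6d)}.$$
The equality holds because both exponents are $-1/(4d)$ times the sum of squared deviations of $x,Z,Z'$ from their mean. Therefore
$$\rho(x)=\mathbb E\Big[(1-w_1)|Z'|^2+(w_1-w_2)\frac{|x+Z+Z'|^2}9+w_2\frac{|x+Z+Z'|^2+2dN}{(3+2N)^2}\Big],$$
with $N$ independent of $(Z,Z')$. Thus $\rho(x)-d$ is a linear combination, with coefficients in $[-1,1]$, of
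$$d\,\mathbb Ew_1,\qquad\mathbb E[w_1|x+Z|^2],\qquad d\,\mathbb Ew_2,\qquad\mathbb E[w_2|x+2\bar Z|^2].$$

Apply (K2) to $x-Z$ in the first two terms. Apply it to $x-\bar Z$, which is independent of $Z-Z'$, in the last two. Each term then has the form
$$(b_0+b_1|x|^2)\,e^{-\lambda|x|^2/2},\qquad|b_0|\le Cd,\quad|b_1|\le C,\quad\lambda\in\Big\{\frac1{4d+1},\frac1{3d+1/2}\Big\}.\tag{15}$$

Put $t=\lambda/(1-\lambda)\in[\frac1{4d},\frac1{2d}]$ and $V=\sqrt2D_x\sim\mathcal N(x,I_d)$. By (K2),
$$\mathbb E\big[(b_0'+b_1'|V|^2)e^{-t|V|^2/2}\big]=(1+t)^{-d/2}\Big(b_0'+\frac{b_1'd}{1+t}+\frac{b_1'|x|^2}{(1+t)^2}\Big)e^{-\lambda|x|^2/2}.$$
Since $(1+t)^{d/2}\le e^{1/4}$, we can match (15) with $|b_0'|\le Cd$ and $|b_1'|\le C$. The integrand is a continuous radial function of $D_x$. It is bounded by $Cd$, because $|V|^2e^{-t|V|^2/2}\le1/t\le4d$. Take $\omega$ to be $d$ plus the corresponding combination of these four integrands. ∎

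**Proof of Lemma 3.** All integrals below are over $t\in(\inf u,\sup u)$. Let $p_t=\mathbb P(u(G)>t)$, which lies in $(0,1)$ because $u$ is continuous. For arguments $z_1,\dots,z_B$, put
$$\Sigma_t=\sum_{k=1}^B\big(\mathbf 1\{u(z_k)>t\}-p_t\big),\qquad \iota_t=\mathbf 1\{\Sigma_t<0\},\qquad v_t=Bp_t(1-p_t).$$

For independent standard normal arguments, $\mathbb E\Sigma_t^2=v_t$ and $\mathbb E\Sigma_t^4\le v_t+3v_t^2$. Hölder's inequality gives $\mathbb E\Sigma_t^2\le(\mathbb E|\Sigma_t|)^{2/3}(\mathbb E\Sigma_t^4)^{1/3}$. Hence
$$\delta_t:=\frac{\mathbb E|\Sigma_t|}{2v_t}\ge\frac1{2\sqrt{1+3v_t}}.$$

When one argument is fixed at $z$, the expectation of $\iota_t$ is an affine function of $\mathbf 1\{u(z)>t\}$. By symmetry, its slope is $\operatorname{Cov}(\iota_t,\Sigma_t)/v_t=-\delta_t$. This expectation is therefore $\mathbb E\iota_t-\delta_t(\mathbf 1\{u(z)>t\}-p_t)$. Define
$$\varphi=\frac12+\frac1W\int\frac{\iota_t-\mathbb E\iota_t}{\delta_t}\,dt .$$
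Since $\int(\mathbf 1\{u(z)>t\}-p_t)\,dt=u(z)-\mathbb Eu(G)$, equation (4) holds.

It remains to check that $\varphi\in[0,1]$. Let $b=\|u(G)-u_0\|_4$. Markov's inequality gives $p_t(1-p_t)\le\min\{1,b^4/(t-u_0)^4\}$, so $\int\sqrt{p_t(1-p_t)}\,dt\le4b$. By (3),
$$\Big|\varphi-\frac12\Big|\le\frac2W\int\big(1+\sqrt{3v_t}\big)dt\le\frac{4\|u\|_\infty+8\sqrt{3B}\,b}W\le\frac12 .\qquad∎$$

## G Known Results

**(K1) Gaussian integration by parts** (Stein, 1981). Let $Z\sim\mathcal N(0,I_d)$. For smooth compactly supported $f:\mathbb R^d\to\mathbb R^d$ and $g:\mathbb R^d\to\mathbb R$,
$$\mathbb E[Z\cdot f(Z)]=\mathbb E\operatorname{div}f(Z),\qquad\mathbb E[(|Z|^2-d)g(Z)]=\mathbb E\Delta g(Z).$$

**(K2) Completing the square.** Let $V\sim\mathcal N(y,vI_d)$ and $t\ge0$. For every $f$ of polynomial growth,
$$\mathbb E\big[e^{-t|V|^2/2}f(V)\big]=(1+tv)^{-d/2}\exp\Big(-\frac{t|y|^2}{2(1+tv)}\Big)\,\mathbb Ef(V'),\qquad V'\sim\mathcal N\Big(\frac y{1+tv},\frac v{1+tv}I_d\Big).$$

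**(K3) Chi-squared tails** (Laurent and Massart, 2000, Lemma 1). For $Q\sim\chi^2_h$ and $y>0$,
$$\mathbb P\big(Q-h\ge2\sqrt{hy}+2y\big)\le e^{-y},\qquad\mathbb P\big(h-Q\ge2\sqrt{hy}\big)\le e^{-y}.$$
In addition, $\mathbb E(Q-h)^4=12h(h+4)$, so $\|Q-h\|_4\le C\sqrt h$.

**(K4) Inverse binomial moments.** For $N\sim\mathrm{Bin}(h,p)$,
$$\mathbb E\frac1{N+1}\le\frac1{(h+1)p},\qquad\mathbb E\frac1{(N+1)(N+2)}\le\frac1{(h+1)(h+2)p^2}.$$

**(K5) Minimax risk** (Lehmann and Casella, 1998, Chapter 5). Every possibly randomized estimator based on $h$ independent $\mathcal N(\mu,I_d)$ observations has maximum risk at least $d/h$. The sample mean attains this value.
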